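\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title[Hull perimeters from a three-term recursion]{Eulerian triangulations:
two-point function and hull perimeters from a single three-term recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas for the distance-dependent two-point function of planar
Eulerian triangulations and for its refinement by the hull perimeter, due to Guitter. We show that
the hull perimeter is additive under the classical splitting of a slice into two slices. Controlling
it therefore changes only the boundary value in the classical three-term recursion. This recursion
is solved for any boundary value, without guessing, by reduction to a linear one. No map with
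forbidden connections has to be enumerated and no equation with a catalytic variable appears. The
laws of hull perimeters in infinitely large maps follow.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Distances in random planar maps can be studied exactly in a few families of maps. One of them is the
family of \emph{planar Eulerian triangulations}, whose triangular faces are properly colored in black
and white and whose natural distance is measured along oriented paths. The basic quantity is the
\emph{two-point function} $G_k$, which counts maps with an origin and a marked edge at distance $k$
from it. A finer one, $H_k(\alpha,d)$, also records the \emph{hull perimeter at distance $d$}, the
length of a closed curve which runs at distance $d$ from the origin and separates it from the marked
edge.

The function $G_k$ is the increment of a sequence $R_k$ which obeys a nonlinear three-term recursion.
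Bouttier, Di Francesco and Guitter guessed the solution, as a member of a one-parameter family, and
verified it \cite{BDG03a,BDG03b}. Albenque and Bouttier later derived it from generalized Hankel
determinants \cite{AB12}. Neither method deals with hull perimeters.

The function $H_k(\alpha,d)$ was computed by Guitter \cite{G16b}, following his work on
triangulations and quadrangulations \cite{G15a,G15b,G16a}. He opens the map into a \emph{slice} and
cuts the slice along the boundary of a hull, which gives a first-order recursion. The main work is to
find the kernel of that recursion. It requires two families of maps with forbidden connections between
boundary vertices, the solution of a coupled system with a catalytic variable, and a change of
variables which makes the kernel iterable. The other known route to hulls in these maps is Krikun's
skeleton decomposition \cite{Kr}, adapted to Eulerian triangulations by Carrance \cite{Ca} with a
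different notion of perimeter. It also starts from the enumeration of maps with a boundary of
arbitrary length \cite{BC} and then iterates a generating function. The two approaches are compared
in \cite{CM}.

The purpose of this paper is to obtain Guitter's formulas, for all $k$ and $d$ and with his
definition of the perimeter, without any such enumeration. The new ingredient is that \emph{the hull
perimeter is additive under the decomposition which proves the three-term recursion}. The refined
generating functions thus obey the same recursion as $R_k$, with another boundary value. The
recursion is then solved in one page, by observing that $1/(R_\infty-R_k)$ satisfies a linear
recursion with constant coefficients. Substituting the guessed family of \cite{BDG03a} would also do
at this point, but our derivation is constructive, like those of \cite{AB12,G16b}.

Several ingredients are borrowed. Slices and their splitting are classical
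\cite{BG12,AB12,AB25}, and the version reproved here is that of \cite[Appendix A]{G16b}. Our
conserved quantity is a factorized form of the invariant of \cite{BDG03b}. Conserved quantities were
used to solve a related recursion by Fusy and Guitter \cite[Appendix A]{FG}. Bousquet-M\'elou
\cite{BM} fitted the one-parameter family to other boundary conditions in order to count labeled
trees. Finally, additivity is a discrete analogue of the description by Curien and Le Gall
\cite{CLG} of hull boundary lengths through exit measures of the Brownian snake.

We proceed as follows. Section~\ref{sec:defs} contains the definitions and ends with the statement to
be proved (Section~\ref{sec:statement}). Section~\ref{sec:recursion} describes the splitting of
slices (Section~\ref{sec:split}), proves additivity (Section~\ref{sec:add}) and deduces the recursion
(Section~\ref{sec:gf}). Section~\ref{sec:solution} solves the recursion and completes the proof,
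which uses no outside result. Section~\ref{sec:stat} deduces the statistics of hull perimeters in
large maps, from a singular expansion established in Appendix~\ref{app}. Section~\ref{sec:conclusion}
contains some final remarks.

\section{Eulerian triangulations, slices and hull perimeters}
\label{sec:defs}

\subsection{Basic facts}
\label{sec:basics}
In a \emph{planar Eulerian triangulation}, every face has degree $3$ and every edge separates a black
face from a white one. Each edge is oriented with its black face on the left. We mark an
\emph{origin} $v_0$ and \emph{label} each vertex by the minimal length of an oriented path from $v_0$
to it. Such paths exist, since an edge can be traveled backwards in two steps around a triangle.

The length of a simple oriented cycle is three times the excess of black faces over white faces on
its left. Every closed oriented walk therefore has length divisible by $3$, and the increment of the
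label along an edge is $1$ modulo $3$. This increment lies between $-2$ and $1$, so it is $1$ or
$-2$, and each triangle has exactly one edge of increment $-2$. Erasing these edges merges the
triangles in pairs into \emph{lozenges}, that is, faces of degree $4$ whose corners have labels
$j,j+1,j+2,j+1$. The resulting map is \emph{graded}, in the following sense:
\begin{itemize}
\item[(g1)] every edge points from a label $j\geq0$ to the label $j+1$;
\item[(g2)] only $v_0$ has label $0$, and every other vertex has an incoming edge.
\end{itemize}
Conversely, take a graded map made of lozenges, draw in each lozenge an edge from the label $j+2$ to
the label $j$, and color black the counterclockwise triangles. This gives an Eulerian triangulation,
whose labels are the oriented distances by (g2). From now on we work with graded maps. Each lozenge,
or equivalently each white triangle, receives a weight $g$.

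\subsection{Slices and the two-point function}
\label{sec:slices}
For $k\geq1$, the \emph{two-point function} $G_k$ is the generating function of planar Eulerian
triangulations with an origin and a marked edge pointing from the label $k-1$ to the label $k$.

Let $\cS_k$ be the set of graded maps with a distinguished outer face, all other faces being
lozenges, which satisfy the two conditions below. We call these maps \emph{slices}.
\begin{itemize}
\item[(s1)] The contour of the outer face consists of two oriented paths of length $k$ from $v_0$ to
a vertex $v_1$. We draw $v_0$ at the top and $v_1$ at the bottom. The path on the left is the
\emph{left boundary}. The last edge of the other path is the \emph{base}, and its first $k-1$ edges
form the \emph{right boundary}.
\item[(s2)] Every vertex of the right boundary other than $v_0$ has exactly one incoming edge.
\end{itemize}
The contour need not be simple. By (s2), if the two boundaries share a vertex, they coincide from
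$v_0$ to that vertex. Their common part is a path dangling in the outer face, which we call the
\emph{tail}. In particular, if the base has the outer face on both sides, it is the last edge of the
left boundary and the slice is just a path. This is the \emph{trivial} slice. When the tail has
positive length, we may delete $v_0$ and lower all labels by $1$. This is a bijection from the slices
of $\cS_k$ having a tail onto $\cS_{k-1}$, where $\cS_0=\emptyset$.

When a path arrives at a vertex, the \emph{leftmost} of its possible continuations is the first one
met clockwise from the direction of arrival. In a map counted by $G_k$, follow the marked edge
backwards, then keep following the leftmost incoming edge until $v_0$ is reached. This is the only
continuation which leaves no incoming edge on its left. Slitting the map open along this path
therefore gives a slice of $\cS_k$ without tail.\footnote{The slices without tail are the
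$k$-slices of \cite{G16b}, with the edges of increment $-2$ erased.} The inverse operation glues
together the two paths of (s1), and applies to every slice without tail except the trivial one of
$\cS_1$. Hence, if $R_k$ is the generating function of $\cS_k$,
\begin{equation}
G_k=R_k-R_{k-1}-\delta_{k,1}\ ,\qquad R_0=0\ .
\label{eq:GR}
\end{equation}

\subsection{Definition of the hull perimeter}
\label{sec:hulldef}
We use the definition of \cite[Section 5.1]{G16b}. Let $2\leq d<k$. In a slice of $\cS_k$, call $z_0$
and $y_0$ the vertices of the right boundary with labels $d$ and $d-1$, and go from $z_0$ to $y_0$
along this boundary. Having reached $y_m$ from $z_m$, stop if $y_m$ lies on the left boundary.
Otherwise follow the \emph{leftmost two-step path} $y_m\,z_{m+1}\,y_{m+1}$ such that
\begin{equation}
z_{m+1}\neq z_m \ \hbox{has label}\ d\ ,\qquad y_{m+1}\neq y_m\ \hbox{has label}\ d-1\ .
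\label{eq:admissible}
\end{equation}
Two-step paths are compared by their first edges, and then by their second edges. We shall see in
Section~\ref{sec:add} that this process is well defined and stops at some $y_p$. The path
$y_0z_1y_1\cdots z_py_p$ is the \emph{separating line}, and its length $\cL(d)=2p$ is the \emph{hull
perimeter at distance $d$}. By convention $\cL(1)=0$.

The hull perimeter of a map counted by $G_k$ is that of its slice. We denote by $H_k(\alpha,d)$ the
generating function of these maps with an additional weight $\alpha^{\cL(d)}$.

\subsection{The formulas to be proved}
\label{sec:statement}
Let $x=g+O(g^2)$ be the power series defined by $g=x(1+x^2)/(1+x)^4$. The theorem that we prove, in
the form given in \cite{G16b}, is the following. For $k\geq1$,
\begin{align}
R_k&=\frac{(1+x)^2}{1+x^2}\,\frac{(1-x^k)(1-x^{k+4})}{(1-x^{k+1})(1-x^{k+3})}\ ,
\label{eq:R}\\
G_k&=\frac{(1-x)^3(1+x)^2(1+x+x^2)\,x^{k-1}(1-x^{2k+3})}
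{(1+x^2)(1-x^k)(1-x^{k+1})(1-x^{k+2})(1-x^{k+3})}-\delta_{k,1}\ ,
\label{eq:G}
\end{align}
and for $2\leq d<k$,
\begin{equation}
\begin{split}
H_k(\alpha,d)={}&\frac{(1-x^2)^2(1+x+x^2)}{1+x^2}\\
&\times\frac{x^{k-1}(\lambda_{d-1}-x\lambda_d)(1-\lambda_d\lambda_{d-1}x^{2k+3})}
{(1-\lambda_dx^{k+1})(1-\lambda_dx^{k+3})(1-\lambda_{d-1}x^{k})(1-\lambda_{d-1}x^{k+2})}\ .
\end{split}
\label{eq:H}
\end{equation}
Here $\lambda_d=\lambda_d(\alpha)$ is the root, equal to $1$ at $\alpha=1$, of
\begin{equation}
\frac{(1-\lambda_dx^{d-1})(1-\lambda_dx^{d+5})}{(1-\lambda_dx^{d+1})(1-\lambda_dx^{d+3})}
=\alpha^2\,\frac{(1-x^{d-1})(1-x^{d+5})}{(1-x^{d+1})(1-x^{d+3})}\ .
\label{eq:lambda}
\end{equation}

\section{A three-term recursion with a control on the hull perimeter}
\label{sec:recursion}

\subsection{The splitting of a slice}
\label{sec:split}
\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1,>=stealth,font=\small]
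\begin{scope}
\fill[gray!25] (1.8,0)--(0,0.8)--(-0.9,0.65)--(-1.8,0)--cycle;
\draw[->] (1.8,0)--(0,0.8); \draw[->] (0,0.8)--(-0.9,0.65); \draw[->] (-1.8,0)--(-0.9,0.65);
\node[below] at (1.8,0) {$a$}; \node[below] at (-1.8,0) {$b'=v_1$};
\node[above] at (-0.95,0.65) {$c$}; \node at (-1.6,3.5) {(i)};
\end{scope}
\begin{scope}[xshift=6cm]
\fill[gray!25] (1.8,0)--(1.44,0.8)--(0,0.8)--(-1.8,0)--cycle;
\draw[->] (1.44,0.8)--(0,0.8); \draw[->] (0,0.8)--(-1.8,0); \draw[->] (1.44,0.8)--(1.8,0);
\node[below] at (1.8,0) {$b'$}; \node[below] at (-1.8,0) {$c=v_1$};
\node[right] at (1.44,0.8) {$a$}; \node at (-1.6,3.5) {(ii)};
\end{scope}
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw (-1.8,0)--(0,4)--(1.8,0); \draw[->,thick] (1.8,0)--(-1.8,0);
\draw[dashed,thick] (0,0.8)--(0,4);
\draw[red,very thick] (0.81,2.2)--(0.6,1.9)--(0.4,2.2)--(0.2,1.9)--(0,2.2)--(-0.4,1.9)--(-0.81,2.2);
\node[above] at (0,4) {$v_0$}; \node[below] at (0,0.78) {$b$};
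\node at (0.18,2.8) {$\gamma$}; \node[right] at (0.81,2.2) {$y_0$}; \node[left] at (-0.81,2.2) {$y_p$};
\node at (0.6,1.35) {$\Sigma'$}; \node at (-0.55,1.35) {$\Sigma''$};
\end{scope}}
\end{tikzpicture}
\end{center}
\caption{The two cases of the splitting. The shaded lozenge is removed and the rest is cut along
$\gamma$. The separating line (in red) is that of $\Sigma'$ followed by that of $\Sigma''$.}
\label{fig:split}
\end{figure}

Let $\Sigma\in\cS_k$ be non-trivial. The lozenge incident to its base is bounded by two oriented
paths $a\to b\to c$ and $a\to b'\to c$, named so that the second one contains the base. There are two
cases (see figure~\ref{fig:split}).
\begin{itemize}
\item[(i)] The base is $a\to b'$, so that $b$ has label $j=k$. We delete the base.
\item[(ii)] The base is $b'\to c$, so that $b$ has label $j=k-1$. By (s2), the edge $a\to b'$ is the
last edge of the right boundary. Thus $b'$ has degree $2$, and we delete it with its two edges.
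\end{itemize}
The remaining map $M$ is graded, since $v_1$ keeps the last edge of the left boundary. Its outer
contour consists of two oriented paths from $v_0$ to $c$. The right one ends with $a\to b\to c$ and
satisfies (s2) up to $a$. Every such map comes from exactly one slice of each type (i) and (ii),
obtained by drawing the deleted part in the outer face.

Starting from the outer corner between $a\to b$ and $b\to c$, follow leftmost incoming edges from $b$
back to $v_0$. Call this path $\gamma$, and complete it into a simple closed curve by an arc in the
outer face. The curve cuts $M$ into two graded maps, each containing a copy of $\gamma$. The right one
is a slice $\Sigma'\in\cS_j$ with base $a\to b$ and left boundary $\gamma$. The left one is a slice
$\Sigma''\in\cS_{j+1}$ with base $b\to c$ and right boundary $\gamma$. Indeed, (s2) for $\Sigma''$
says exactly that $\gamma$ is leftmost. It also shows that:
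\begin{itemize}
\item[($*$)] A vertex of $\Sigma'$ has the same incoming edges in $M$ as in $\Sigma'$. Any other
vertex of $M$ has the same incoming edges in $M$ as in $\Sigma''$.
\end{itemize}
Conversely, glue the left boundary of any $\Sigma'\in\cS_j$ to the right boundary of any
$\Sigma''\in\cS_{j+1}$. Then ($*$) holds, so that we get a map $M$ of the above kind, in which the
seam is the leftmost path. Hence $\Sigma\mapsto(\Sigma',\Sigma'')$ is a bijection
\begin{equation}
\cS_k\setminus\{\hbox{trivial slice}\}\ \longrightarrow\
(\cS_k\times\cS_{k+1})\sqcup(\cS_{k-1}\times\cS_k)\ ,
\label{eq:bij}
\end{equation}
under which exactly one lozenge is lost.

\subsection{Additivity of the hull perimeter}
\label{sec:add}
Fix $d\geq2$. We first extend the definition of the separating line to the slices of $\cS_d$, in
which $y_0$ is the first vertex of the base. If $y_0$ lies on the left boundary, the line is reduced
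to $y_0$. Otherwise it consists of the base followed, backwards, by the last edge of the left
boundary. We claim that, for $k>d$ and $\Sigma\in\cS_k$ non-trivial,
\begin{equation}
\cL(d)[\Sigma]=\cL(d)[\Sigma']+\cL(d)[\Sigma'']\ .
\label{eq:add}
\end{equation}

To prove this, we replace the step-by-step definition of the line by a property which survives
gluing. Call \emph{fork} a vertex of label $d$ with at least two distinct neighbors of label $d-1$.
By (s2), \emph{no fork lies on the right boundary}. Consider a simple path $y_0z_1y_1\cdots z_py_p$,
$p\geq0$, from the right boundary to the left boundary, where the $y_m$ have label $d-1$ and the $z_m$
have label $d$. All of $z_1,\ldots,z_p$ are forks. Close this path by an arc joining the two outer
corners of label $d-1$ through the outer face. The side of the resulting curve which contains the
outer corner at $v_1$ is on the left of the path, and is said to be \emph{below} it. We call the path
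a \emph{barrier} if
\begin{itemize}
\item[(b)] no edge lying strictly below the path points to a fork.
\end{itemize}

\subsubsection*{$\triangleright$ For $k>d$, a barrier is necessarily the separating line}
Suppose that the process of Section~\ref{sec:hulldef} has followed the barrier up to $y_m$, with
$m<p$. It does not stop there, because $y_p$ is the only vertex of label $d-1$ on the left boundary.
The next two edges of the barrier satisfy \eqref{eq:admissible}: the barrier is simple, and
$z_1\neq z_0$ since $z_0$ is not a fork. In any two-step path satisfying \eqref{eq:admissible}, the
middle vertex is a fork and both edges point to it. By (b), such a path cannot branch off to the left
of the barrier, either at $y_m$ or at $z_{m+1}$. The process therefore follows the barrier up to
$y_{m+1}$, and eventually stops at $y_p$.\footnote{If some $z_m$ lies on the left boundary, the
boundary edge pointing to it belongs to the barrier by (b), so that $m=p$. The line thus first meets
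the left boundary at $z_p$ or at $y_p$, and has length $2p$ in both cases, as in \cite{G16b}.}

\subsubsection*{$\triangleright$ Barriers concatenate}
Let $k>d$, let $\Sigma\in\cS_k$ be non-trivial, and let $\Gamma'$ and $\Gamma''$ be barriers of
$\Sigma'$ and $\Sigma''$. The first ends and the second starts at the vertex of $\gamma$ with label
$d-1$. The only other vertex which they could share is the vertex of $\gamma$ with label $d$. This one
lies on the right boundary of $\Sigma''$, so it is not a fork of $\Sigma''$ and is not on $\Gamma''$.
The concatenation $\Gamma$ of $\Gamma'$ and $\Gamma''$ is thus a simple path between the two
boundaries of $\Sigma$.

The part of $\Sigma$ below $\Gamma$ is made of the part of $\Sigma'$ below $\Gamma'$, the part of
$\Sigma''$ below $\Gamma''$, and the removed lozenge. Take an edge strictly below $\Gamma$ which
points to a vertex $z$ of label $d$. If it is a deleted edge, then $z$ is the vertex $b'$ of case
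(ii), which is not a fork. Otherwise, since $z\neq v_1$, property ($*$) shows that one of the two
slices $\Sigma'$, $\Sigma''$ contains all the edges of $\Sigma$ pointing to $z$. By (b) in that
slice, $z$ is not a fork. Hence $\Gamma$ is a barrier of $\Sigma$.

\subsubsection*{$\triangleright$ End of the proof of \eqref{eq:add}}
In a slice of $\cS_d$, the separating line is a barrier. Indeed, if it has length $2$, no edge lies
strictly below it. If it has length $0$, the tail ends at $y_0$, which by (g2) is then the only vertex
of label $d-1$, and there is no fork. A trivial slice has no fork either, and has a barrier of length
$0$. By induction on the number of lozenges, the two statements above now show that, in every slice of
$\cS_k$ with $k\geq d$, the separating line exists and is a barrier. They also show that, for $k>d$,
the line of a non-trivial slice $\Sigma$ is that of $\Sigma'$ followed by that of $\Sigma''$. This
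proves \eqref{eq:add}.

\subsection{The recursion and its boundary values}
\label{sec:gf}
By \eqref{eq:bij}, the sequence $X_k=R_k$ satisfies
\begin{equation}
X_k=1+g\,X_k\,(X_{k-1}+X_{k+1})\ ,\qquad k>d\ ,
\label{eq:rec}
\end{equation}
with $d=0$ and $X_0=0$. For $k\geq d\geq2$, let $R^{(d)}_k$ be the generating function of $\cS_k$ with
the additional weight $\alpha^{\cL(d)}$. By \eqref{eq:bij} and \eqref{eq:add}, \emph{the sequence
$X_k=R^{(d)}_k$ satisfies the same recursion \eqref{eq:rec}}. In $\cS_d$, the slices with a tail of
length $d-1$ are counted by $R_1$ and have $\cL(d)=0$, while all others have $\cL(d)=2$. The boundary
value is therefore
\begin{equation}
R^{(d)}_d=R_1+\alpha^2\,(R_d-R_1)\ .
\label{eq:bc}
\end{equation}
We set $R^{(1)}_k=R_k$, so that \eqref{eq:rec} and \eqref{eq:bc} also hold for $d=1$. Shortening a
tail by one edge turns $\cL(d)$ into $\cL(d-1)$. Subtracting the slices which have a tail, we get
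\begin{equation}
H_k(\alpha,d)=R^{(d)}_k-R^{(d-1)}_{k-1}\ ,\qquad 2\leq d<k\ .
\label{eq:HR}
\end{equation}

\section{Solution of the recursion}
\label{sec:solution}

\subsection{Reduction to a linear recursion}
\label{sec:linear}
Let $R$ be the power series such that $R=1+2gR^2$. Put $s=1/(gR^2)$, and let $x=g+O(g^2)$ be defined
by $x+1/x=s$. Then
\begin{equation*}
R=\frac{s+2}{s}=\frac{(1+x)^2}{1+x^2}\ ,\qquad gR=\frac1{s+2}\ ,\qquad
g=\frac{x(1+x^2)}{(1+x)^4}\ ,
\end{equation*}
so that $x$ is the series of Section~\ref{sec:statement}. We compute in the field of Laurent series in
$x$ over $\mathbb{Q}(\alpha)$.

Let $(X_k)_{k\geq d}$ be any sequence of power series which satisfies \eqref{eq:rec}, with
$X_d\neq R$, and write $X_k=R\,(1-e_k)$. By induction on $n$, \eqref{eq:rec} gives $e_k=O(g^n)$ for
$k\geq d+n$, so that $e_k\to0$. We shall express both the sum and the product of $e_{k-1}$ and
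$e_{k+1}$ in terms of $e_k$, for $k>d$. The sum is obtained by subtracting $1/R=1-2gR$ from
$1/X_k=1-g(X_{k-1}+X_{k+1})$:
\begin{equation}
e_{k-1}+e_{k+1}=\frac{s\,e_k}{1-e_k}\ .
\label{eq:sum}
\end{equation}
For the product, we write \eqref{eq:rec} at $k$ and at $k+1$ as
\begin{equation*}
X_k\,(1-gX_{k-1})=1+gX_kX_{k+1}=X_{k+1}\,(1-gX_{k+2})\ .
\end{equation*}
It follows that $X_k(1-gX_{k-1})(1-gX_k)(1-gX_{k+1})$ does not depend on $k$, and equals its limit.
With $q=s+1$, we have $1-gX_k=(q+e_k)/(s+2)$, hence
\begin{equation*}
(q+e_k)\,\big[(1-e_k)(q+e_{k-1})(q+e_{k+1})\big]=q^3\ .
\end{equation*}
By \eqref{eq:sum}, the square bracket equals $q(q-e_k)+(1-e_k)\,e_{k-1}e_{k+1}$. Therefore
\begin{equation}
e_{k-1}\,e_{k+1}=\frac{q\,e_k^2}{(1-e_k)(q+e_k)}\ .
\label{eq:prod}
\end{equation}
If some $e_k$ with $k>d$ vanished, then so would $e_{k-1}$ by \eqref{eq:sum} and \eqref{eq:prod}, and
eventually $e_d$, which is excluded. We may thus divide \eqref{eq:sum} by \eqref{eq:prod}, and we
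find the \emph{linear} recursion
\begin{equation*}
\frac1{e_{k-1}}+\frac1{e_{k+1}}=\frac{s}{e_k}+\frac{s}{q}\ .
\end{equation*}

The constant term is removed by setting $c_k=s+(s-2)(s+1)/e_k$. Then $c_{k-1}+c_{k+1}=s\,c_k$, so that
$c_k=Ax^k+Bx^{-k}$ for $k\geq d$. In these variables, \eqref{eq:prod} reads
\begin{equation*}
(c_{k-1}-s)(c_{k+1}-s)=(c_k-s^2+2)(c_k-2)\ ,
\end{equation*}
that is, $c_{k-1}c_{k+1}-c_k^2=s^2-4$. The left-hand side of this last identity is
$AB\,(x-1/x)^2=AB\,(s^2-4)$, so that $AB=1$. Writing $A=\lambda x^2$, we arrive at
\begin{equation}
X_k=R\,\frac{c_k-x^2-x^{-2}}{c_k-x-x^{-1}}=\rho(\lambda x^k)\ ,\qquad
\rho(w)\equiv R\,\frac{(1-w)(1-wx^4)}{(1-wx)(1-wx^3)}\ .
\label{eq:sol}
\end{equation}

It remains to determine $\lambda$. Since $e_k$ is a non-zero power series, $c_k-s$ has valuation at
most $-2$. Hence $\lambda x^{k+2}$ does not have valuation $1$ for any $k\geq d$, which means that
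$\lambda x^d$ is a power series. The two roots of the quadratic equation $\rho(w)=X_d$ have product
$x^{-4}$. Thus \emph{$\lambda x^d$ is the unique power series $w$ such that $\rho(w)=X_d$}.

\subsection{The expressions of $R_k$, $G_k$ and $H_k(\alpha,d)$}
\label{sec:end}
Put $\kappa=R\,(1-x)(1-x^3)=(1-x^2)^2(1+x+x^2)/(1+x^2)$. From the definition of $\rho$,
\begin{align}
&R-\rho(w)=\frac{\kappa\,w}{(1-wx)(1-wx^3)}\ ,
\label{eq:rho}\\
&\rho(w)-\rho(w')=\frac{\kappa\,(w'-w)(1-ww'x^4)}{(1-wx)(1-wx^3)(1-w'x)(1-w'x^3)}\ .
\label{eq:diff}
\end{align}

For the boundary value $X_0=0$, the power series root is $w=1$. Hence $R_k=\rho(x^k)$, which is
\eqref{eq:R}. Formula \eqref{eq:G} follows from \eqref{eq:GR} and \eqref{eq:diff}.

For the boundary value \eqref{eq:bc}, which differs from $R$, we get
$R^{(d)}_k=\rho(\lambda_dx^k)$ with
\begin{equation*}
\rho(\lambda_dx^d)-\rho(x)=\alpha^2\,\big(\rho(x^d)-\rho(x)\big)\ .
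\end{equation*}
By \eqref{eq:diff} with $w'=x$, this is equation \eqref{eq:lambda}. Solving \eqref{eq:rho} for $w$
order by order shows that the coefficients of $\lambda_dx^d$ are polynomials in $\alpha$. At
$\alpha=1$, uniqueness of the power series root gives $\lambda_d=1$. Finally, by \eqref{eq:HR},
\begin{equation*}
H_k(\alpha,d)=\rho(\lambda_dx^k)-\rho(\lambda_{d-1}x^{k-1})\ ,
\end{equation*}
which is \eqref{eq:H} by \eqref{eq:diff}. This completes the proof of the theorem stated in
Section~\ref{sec:statement}.

\section{Hull perimeter statistics}
\label{sec:stat}
We now deduce the laws of $\cL(d)$ given in \cite[Section 5.3]{G16b}. They all come from one closed
formula, valid at finite $k$.

\subsection{The limit of large maps}
Draw uniformly a map counted by $[g^F]G_k$, let $F\to\infty$, and denote by $E_k$ the limiting
expectation. Put $n_d=(d+1)(d+3)$, and take $\alpha\geq0$ such that $\alpha^2(n_d-8)<n_d$. This range
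contains a neighborhood of $1$, so the convergence of the generating functions below implies that of
the laws and of all their moments. We set
\begin{equation*}
f(t)=2-\frac{6}{t^2-1}\ ,\qquad \psi(t)=\frac{t^2(t^2-4)(5t^2-17)}{t^2-1}\ ,
\end{equation*}
and we define $t_d>1$ by $f(t_d)=(1-\alpha^2)f(3)+\alpha^2f(d+2)$. Explicitly,
\begin{equation}
t_d=\phi(\zeta_d)\ ,\qquad \phi(\zeta)=\sqrt{\frac{9-\zeta}{1-\zeta}}\ ,\qquad
\zeta_d=\alpha^2\Big(1-\frac{8}{n_d}\Big)\ .
\label{eq:td}
\end{equation}
We show in Appendix~\ref{app} that, for $k\geq d\geq1$,
\begin{equation}
\begin{split}
&[g^F]R^{(d)}_k=\frac{8^F}{105\sqrt{\pi}\,F^{5/2}}\,\big(\Psi_{k,d}+o(1)\big)\ ,\\
&\Psi_{k,d}=\psi(t_d+k-d)+\frac{f'(t_d+k-d)}{f'(t_d)}
\Big((1-\alpha^2)\psi(3)+\alpha^2\psi(d+2)-\psi(t_d)\Big)\ .
\end{split}
\label{eq:asympt}
\end{equation}
At $\alpha=1$, we have $t_d=d+2$ and $\Psi_{k,d}=\psi(k+2)$. Hence, by \eqref{eq:HR},
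\begin{equation}
E_k\big(\alpha^{\cL(d)}\big)=\frac{\Psi_{k,d}-\Psi_{k-1,d-1}}{\psi(k+2)-\psi(k+1)}\ ,\qquad 2\leq d<k\ .
\label{eq:Ek}
\end{equation}

\subsection{Explicit laws}
\subsubsection*{$\triangleright$ Infinite $k$}
At large $t$, we have $\psi(t)=5t^4+O(t^2)$ and $f'(t)\to0$. Letting $k\to\infty$ in \eqref{eq:Ek}
therefore gives
\begin{equation*}
E_\infty\big(\alpha^{\cL(d)}\big)=t_d-t_{d-1}\ .
\end{equation*}
The derivative of $t_d$ at $\alpha=1$ is $t_d'=n_d(n_d-8)/(8(d+2))$, so that
\begin{equation*}
E_\infty(\cL(d))=t_d'-t_{d-1}'=\frac{3\,(d^4+6d^3+10d^2+3d-5)}{8\,(d+1)(d+2)}\ .
\end{equation*}
Expanding $\phi(9y)=3\big(1-8y/(1-y)\big)^{-1/2}$ by the binomial series, we find that $\cL(d)=2p$,
for $p\geq1$, with probability
\begin{equation*}
\frac{12}{9^{p}}\left(\Big(1-\frac8{n_d}\Big)^p-\Big(1-\frac8{n_{d-1}}\Big)^p\right)
\sum_{j=0}^{p-1}2^j\binom{p-1}{j}\binom{2j+1}{j}\ .
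\end{equation*}
Now take $\alpha=e^{-\tau/d^2}$ with $\tau\geq0$, and let $d\to\infty$. Then
$1-\zeta_d\sim(8+2\tau)/d^2$ and $\zeta_d-\zeta_{d-1}\sim16/d^3$, while
$\phi'(\zeta)\sim\sqrt2\,(1-\zeta)^{-3/2}$ near $1$. The mean value theorem gives
\begin{equation*}
\lim_{d\to\infty}E_\infty\big(e^{-\tau\cL(d)/d^2}\big)=\frac{1}{(1+\tau/4)^{3/2}}\ .
\end{equation*}
The limit law of $\cL(d)/d^2$ thus has density $(16/\sqrt\pi)\sqrt{L}\,e^{-4L}$ and mean $3/8$.

\subsubsection*{$\triangleright$ Finite $k$}
Let $M_{k,d}$ be the derivative of $\Psi_{k,d}$ at $\alpha=1$. We have $M_{k,1}=0$ and, for $d\geq2$,
\begin{equation*}
M_{k,d}=t_d'\,f'(k+2)\left(\frac{\psi'(k+2)}{f'(k+2)}-\frac{\psi'(d+2)}{f'(d+2)}
+\frac{\psi(d+2)-\psi(3)}{f(d+2)-f(3)}\right)\ .
\end{equation*}
In the variable $n=t^2-1$, we have $f=2-6/n$ and $\psi=5n^2-22n+9+36/n$. This yields
\begin{equation*}
\begin{split}
&M_{k,d}=\frac{(k+2)\,n_d(n_d-8)}{2\,(d+2)\,n_k^2}\,
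\Big(n_k^2(5n_k-11)-n_d(n_d-8)(5n_d+9)-18\Big)\ ,\\
&E_k(\cL(d))=\frac{k(k+1)(k+2)(k+3)\,\big(M_{k,d}-M_{k-1,d-1}\big)}
{(2k+3)(10k^6+90k^5+283k^4+348k^3+103k^2-42k-36)}\ .
\end{split}
\end{equation*}
Finally, let $k\to\infty$ with $d/k\to u\in(0,1)$. The leading homogeneous part of the rational
function $M_{k,d}$ is $\frac52(d^3k^3-d^9/k^3)$. Applying $\partial_k+\partial_d$ to it and dividing
by $20k^3d^2$, we obtain
\begin{equation*}
\lim_{k\to\infty}E_k\big(\cL(d)/d^2\big)=\frac38\,(1+u-3u^6+u^7)\ .
\end{equation*}

\section{Conclusion}
\label{sec:conclusion}
The kernel of \cite{G16b} played no part in the proof, but it can be read off from it. Solve
\eqref{eq:rec} with the boundary value $X_d=R_1+T$, where $T$ is an indeterminate, and put
$\mathcal{K}(T)=X_{d+1}-R_1$. This series does not depend on $d$, and \eqref{eq:sol} gives the rational
parametrization
\begin{equation*}
T=\rho(w)-\rho(x)\ ,\qquad \mathcal{K}(T)=\rho(xw)-\rho(x)\ .
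\end{equation*}
With $T_k=R_k-R_1$, we have $R^{(d)}_{d+1}-R_1=\mathcal{K}(\alpha^2T_d)$. This identifies
$\mathcal{K}$ with Guitter's kernel (see \cite[Section 5.2]{G16b}), and $\alpha=1$ gives his
first-order recursion $T_{d+1}=\mathcal{K}(T_d)$. It also explains why the kernel can be iterated in
closed form: applying it is the shift $k\to k+1$ along a solution of the three-term recursion.

The argument of Section~\ref{sec:add} uses only that labels vary by $1$ along edges and that slices
are cut along leftmost paths. It is natural to ask what it gives for bipartite maps with larger faces.
The slice recursion then has higher order, so several boundary values would have to be controlled at
once. We have not pursued this question.

\appendix
\section{Derivation of \eqref{eq:asympt}}
\label{app}
Put $\eta=\sqrt{1-8g}$. We use the following case of the transfer theorem of Flajolet and Odlyzko
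\cite{FO}. Suppose that a function is analytic in a disk $|g|<r$, with $r>1/8$, slit along $[1/8,r)$,
and equals $a_0+a_2\eta^2+a_3\eta^3+O(\eta^4)$ near $1/8$. Then its coefficient of $g^F$ is
$\frac{3}{4\sqrt\pi}\,8^FF^{-5/2}(a_3+o(1))$.

\subsubsection*{$\triangleright$ Expansion of $\rho$}
We have $R=2/(1+\eta)$, $(s-2)/(s+2)=\eta$ and $x=(1-\sqrt\eta)/(1+\sqrt\eta)$. Write
$x=e^{-\theta}$, so that $\tanh(\theta/2)=\sqrt\eta$ and $\theta^2$ is analytic in $\eta$ near $0$. The
function
\begin{equation*}
P(t,\eta)\equiv\rho(x^{t-2})=R\ \frac{\cosh\theta t-\cosh2\theta}{\cosh\theta t-\cosh\theta}
\end{equation*}
is then analytic near $(t,0)$ for each $t>1$. With $\sigma=2\cosh\theta-2=4\eta/(1-\eta)$, the
classical series
\begin{equation*}
\cosh\theta t=\sum_{j\geq0}\frac{\sigma^j}{(2j)!}\prod_{i=0}^{j-1}(t^2-i^2)
\end{equation*}
gives
\begin{equation}
\begin{split}
P(t,\eta)&=\frac{f(t)}{1+\eta}\left(1+\frac\sigma4-\frac{t^2}{80}\,\sigma^2
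+\frac{t^2(10t^2+29)}{20160}\,\sigma^3+O(\sigma^4)\right)\\
&=f(t)+f(t)\Big(1-\frac{t^2}5\Big)\eta^2+\frac4{315}\,\psi(t)\,\eta^3+O(\eta^4)\ .
\end{split}
\label{eq:P}
\end{equation}

\subsubsection*{$\triangleright$ Absence of other singularities}
Let $X_k=R^{(d)}_k$. These series have non-negative coefficients, and $X_d$ takes the value
$f(t_d)<2$ at $g=1/8$. The $X_k$ with $k>d$ are the increasing limits obtained by iterating
\eqref{eq:rec} from $0$, and the bound $2$ at $g=1/8$ is preserved by this iteration. Thus
$|X_k|\leq2$ for $|g|\leq1/8$.

Put $W=\lambda_dx^{d+2}$. From $W+1/W=c_d=s+(s-2)(s+1)R/(R-X_d)$, we get
\begin{equation*}
\Big(\frac{1-W}{1+W}\Big)^2=\frac{c_d-2}{c_d+2}=\frac{s-2}{s+2}\cdot\frac{1/g-X_d}{s-X_d}\ .
\end{equation*}
Since $W=0$ at $g=0$, it follows that
\begin{equation}
\frac{1-W}{1+W}=\sqrt\eta\ h\ ,\qquad h=R\,\sqrt{\frac{1-gX_d}{1-gR^2X_d}}\ .
\label{eq:W}
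\end{equation}
Outside $[1/8,\infty)$, the function $x$ is analytic with $|x|<1$, so $R$ and $X_d$ are analytic there.
For $|g|\leq1/8$, we have $|gR^2|\leq1/2$ and $|X_d|<2$, so that $1-gX_d$ and $1-gR^2X_d$ have positive
real parts. Hence $X_k$, which is rational in $x$ and $W$, is meromorphic near every point
$g\neq1/8$ of the circle $|g|=1/8$. Being bounded in the disk, it is analytic there.

\subsubsection*{$\triangleright$ Expansion at $g=1/8$}
Near $\eta=0$, the function $h$ is analytic in $\eta$, and its value at $0$ is
$\sqrt{(8-f(t_d))/(2-f(t_d))}=t_d$. By \eqref{eq:W}, we have $W=x^{t(\eta)}$, where
$t(\eta)=\operatorname{artanh}(\sqrt\eta\,h)/\operatorname{artanh}\sqrt\eta$ is analytic and
$t(0)=t_d$. Therefore $X_k=P(t(\eta)+k-d,\eta)$ is analytic in $\eta$ near $0$. By compactness of the
circle, $X_k$ continues to a slit disk, as required. The boundary condition \eqref{eq:bc} reads
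\begin{equation*}
P(t(\eta),\eta)=(1-\alpha^2)\,P(3,\eta)+\alpha^2P(d+2,\eta)\ .
\end{equation*}
By \eqref{eq:P}, and since $f'(t_d)\neq0$, the series $t(\eta)$ has no linear term and
\begin{equation*}
f'(t_d)\,[\eta^3]\,t(\eta)=\frac4{315}\Big((1-\alpha^2)\psi(3)+\alpha^2\psi(d+2)-\psi(t_d)\Big)\ .
\end{equation*}
Using \eqref{eq:P} once more, we see that $X_k$ has no term linear in $\eta$ and that
$[\eta^3]X_k=\frac4{315}\Psi_{k,d}$. The transfer theorem now gives \eqref{eq:asympt}.

\begin{thebibliography}{99}

\bibitem{AB12} M.~Albenque and J.~Bouttier, \emph{Constellations and multicontinued fractions:
application to Eulerian triangulations}, Proceedings of FPSAC 2012; arXiv:1112.6379.

\bibitem{AB25} M.~Albenque and J.~Bouttier, \emph{The slice decomposition of planar hypermaps},
arXiv:2509.06850.

\bibitem{BM} M.~Bousquet-M\'elou, \emph{Limit laws for embedded trees: applications to the integrated
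superBrownian excursion}, Random Structures Algorithms 29 (2006), 475--523.

\bibitem{BC} J.~Bouttier and A.~Carrance, \emph{Enumeration of planar constellations with an
alternating boundary}, arXiv:2012.14258.

\bibitem{BDG03a} J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Geodesic distance in planar
graphs}, Nuclear Phys. B 663 (2003), 535--567.

\bibitem{BDG03b} J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Statistics of planar graphs viewed
from a vertex: a study via labeled trees}, Nuclear Phys. B 675 (2003), 631--660.

\bibitem{BG12} J.~Bouttier and E.~Guitter, \emph{Planar maps and continued fractions}, Comm. Math.
Phys. 309 (2012), 623--662.

\bibitem{Ca} A.~Carrance, \emph{Convergence of Eulerian triangulations}, arXiv:1912.13434.

\bibitem{CLG} N.~Curien and J.-F.~Le Gall, \emph{The hull process of the Brownian plane}, Probab.
Theory Related Fields 166 (2016), 187--231.

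\bibitem{CM} N.~Curien and L.~M\'enard, \emph{The skeleton of the UIPT, seen from infinity},
arXiv:1803.05249.

\bibitem{FO} P.~Flajolet and A.~Odlyzko, \emph{Singularity analysis of generating functions}, SIAM J.
Discrete Math. 3 (1990), 216--240.

\bibitem{FG} \'E.~Fusy and E.~Guitter, \emph{The two-point function of bicolored planar maps}, Ann.
Inst. Henri Poincar\'e D 2 (2015), 335--412.

\bibitem{G15a} E.~Guitter, \emph{The distance-dependent two-point function of triangulations: a new
derivation from old results}, arXiv:1511.01773.

\bibitem{G15b} E.~Guitter, \emph{The distance-dependent two-point function of quadrangulations: a new
derivation by direct recursion}, Ann. Inst. Henri Poincar\'e D 4 (2017), 213--244.

\bibitem{G16a} E.~Guitter, \emph{Some results on the statistics of hull perimeters in large planar
triangulations and quadrangulations}, arXiv:1602.07433.

\bibitem{G16b} E.~Guitter, \emph{Eulerian triangulations: two-point function and hull perimeter
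statistics}, arXiv:1606.06532.

\bibitem{Kr} M.~Krikun, \emph{Uniform infinite planar triangulation and related time-reversed critical
branching process}, arXiv:math/0311127.

\end{thebibliography}

\end{document}
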